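# Canonical finite-size scaling of Ising-like lattice gases to all orders in 1/ln L

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for self-assembled rigid rods, hard squares and similar lattice gases, normal two-dimensional Ising scaling in the grand canonical ensemble determines the canonical partition function throughout the critical window, up to a negative power of the size $L$. Nothing is assumed about the canonical ensemble. The critical Binder cumulant is the same in both ensembles, and the difference at finite size is obtained to all orders in $1/\ln L$. For Fisher's hard-square gas, and for the rods at full coverage with a fixed number of bonds, we also prove the grand canonical hypothesis, so the results are unconditional.

---

Simulations of self-assembled rigid rods (SARR) on the square lattice have produced two pictures of the ordering transition. Grand canonical data give the two-dimensional Ising values $\nu=1$ and $g_4^c\simeq0.611$, where $g_4$ is the Binder cumulant [1,3]. Data at fixed density give $\nu\simeq4/3$ and $g_4^c\simeq0.638$, which López et al. read as percolation criticality [2,3].

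Almarza, Tavares and Telo da Gama [4] attributed the discrepancy to the logarithms predicted by Fisher [5] and observed by Ferreira and Prodanescu [6]. For the hard square lattice (HSL) model they found canonical crossings of $g_4$ slightly above the critical density, at a height that decreases slowly with $L$. They suggested that the limiting height may differ from the Ising value, and left a full analysis open.

The closest results are those of Deng and Blöte [7] and of Hu and Deng [8]. These authors postulate a canonical scaling form and average it over the grand canonical density fluctuations. In the Ising case the scaling variable is $(\rho-\rho_c)L/\ln L$, and Ref. [8] states the form as a conjecture. They infer that dimensionless ratios keep their values up to a term of order $1/\ln L$, and their simulations support this.

Here we derive the canonical form from the grand canonical one. This gives every logarithmic correction in terms of grand canonical quantities, with controlled errors, and also the drift of the crossings. For the HSL model, and for SARR below full coverage, grand canonical Ising scaling remains a hypothesis. For two related models we prove it.

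Consider an $L\times M$ torus, with $L$ and $M$ even and large. Let $N$ be the particle number, $\Delta$ the extensive order parameter, and $\Xi_{L,M}(\mu,h)$ the partition function with the factor $e^{\mu N+h\Delta}$. The positive constants $C,c$ do not depend on $L,M$ and may change from line to line.

In the SARR model a site is empty or holds a horizontal or vertical monomer. Two neighbours that both point along the edge joining them form a bond of weight $e^{\beta\epsilon}$, and $\Delta$ is the difference between the populations of the two orientations. In the HSL model neighbouring sites exclude each other, and $\Delta$ is the difference between the sublattice populations. We use two structural properties.

**(a)** For real $h$,
$$\Xi_{L,M}(\mu,h)=\mathrm{Tr}\Big(\sum_nT_ne^{\mu n}\Big)^M=\Xi_{M,L}(\mu,-h),$$
where $n$ runs over a finite subset of $\frac12\mathbb Z$ and the $T_n=T_n(L,h)$ are symmetric matrices with nonnegative entries.

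**(b)** On the $L\times L$ torus, $|\langle e^{i\theta N}\rangle|\le e^{-c\theta^2L^2}$ for $|\theta|\le\pi$, uniformly for real $(\mu,h)$ in compact sets.

For (a), take the row transfer matrix, sharing the weight and the particles of each row equally between its two adjacent steps. In the HSL model, relabel the sites of every second row by $j\mapsto1-j$. The staggered field is then the same in all rows, and the exclusion rule remains symmetric. The second equality is a rotation by $90^\circ$.

Property (b) follows from the argument of Dobrushin and Tirozzi [9]. Condition on the exterior of $cL^2$ separated $6\times6$ blocks, which then become independent. In each block, the empty filling and a single central particle both have probability at least $c$. Each block therefore contributes a factor of modulus at most $e^{-c\theta^2}$.

To state normal scaling, take constants $\mu_c,p_c,\rho_c$ and $A>0$, put $s=M/L$ and $\Lambda=A\ln L$, and define $Y_{L,M}$ by
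$$\Xi_{L,M}(\mu_c+x/L,\;yL^{-15/8})=e^{s\Omega_L(x)}\,Y_{L,M}(x,y),\qquad \Omega_L(x)=L^2p_c+L\rho_cx+\tfrac12\Lambda x^2. \tag{1}$$

**(H)** For every $R$ there are $C,\delta_0>0$ such that, for all large $L$ and all $s\ge\frac12$,
$$|Y_{L,M}(x,y)|\le e^{Cs}\quad\text{if}\quad|\mathrm{Re}\,x|,|\mathrm{Re}\,y|\le R,\quad|\mathrm{Im}\,x|,|\mathrm{Im}\,y|\le\delta_0,$$
and $Y_{L,M}\ge e^{-Cs}$ at the real points of this set.

This is the Privman–Fisher form [10] with a logarithmic compressibility and a regular scaling function. It holds whenever the derivatives of the free energy scale normally, in the sense that $|\partial_x^j\partial_y^k\ln Y_{L,M}|\le s\,j!\,k!\,C^{j+k+1}$ on real compact sets for all $j,k\ge0$. We do not require $Y_{L,M}$ to converge.

On the square torus write $Y=Y_{L,L}$, $m=L^{-15/8}\Delta$, $Y_k(x)=\partial_y^kY(x,0)$ and $\psi=\ln Y_0$. The grand canonical moments of $m$ are $m_k=Y_k/Y_0$, and the grand canonical cumulant is $g=1-m_4/(3m_2^2)$. The canonical partition function $Q(N,y)$ is the coefficient of $e^{\mu N}$ in $\Xi_{L,L}(\mu,yL^{-15/8})$. With $\rho=N/L^2$, define $\xi$ and $\tilde Y$ by
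$$\xi=\frac{(\rho-\rho_c)L}{A\ln L},\qquad Q(N,y)=\frac{e^{L^2p_c-\mu_cN-\Lambda\xi^2/2}}{L\sqrt{2\pi\Lambda}}\;\tilde Y(\xi,y). \tag{2}$$

**Theorem 1.** *Assume (a), (b) and (H), and fix $R\ge1$. There are $\delta,c>0$ such that, uniformly for integer $N$ with $|\xi|\le R$ and real $|y|\le R$,*
$$\tilde Y(\xi,y)=\sqrt{\frac\Lambda{2\pi}}\int_{-\delta}^{\delta}Y(\xi+it,y)\,e^{-\Lambda t^2/2}\,dt+O(L^{-c}). \tag{3}$$
*For every $J\ge1$,*
$$\tilde Y(\xi,y)=\sum_{j=0}^{J-1}\frac{(-1)^j}{j!\,(2\Lambda)^j}\,\partial_x^{2j}Y(\xi,y)+O(\Lambda^{-J}). \tag{4}$$
*Both formulas may be differentiated any fixed number of times in $y$ at $y=0$.*

Ratios of these derivatives give complete expansions of all canonical moments. To first order, with the right-hand sides evaluated at $x=\xi$,
$$\langle m^k\rangle_N=m_k-\frac{m_k''+2\psi'm_k'}{2\Lambda}+O(\Lambda^{-2}). \tag{5}$$
If $m_2$ stays away from zero, as it does in Ising scaling, then
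$$g_4^{\rm can}=g+\frac B\Lambda+O(\Lambda^{-2}),\qquad B=\frac{1-g}2\Big(\frac{m_4''}{m_4}-\frac{2m_2''}{m_2}\Big)-\psi'g'. \tag{6}$$
Equation (4) also shows that the two moment generating functions of $m$ differ by $O(1/\Lambda)$, so the limiting distributions coincide.

The series (4) is a critical counterpart of the ensemble expansion of Lebowitz, Percus and Verlet [11]. The difficulty lies in the error term of (3), which a saddle-point calculation does not control. For example, if $N/L$ were an integer-valued Gaussian of variance $\Lambda$, its centred generating function would be $e^{\Lambda x^2/2}(1+o(1))$ for $|\mathrm{Im}\,x|<\pi$. Yet most values of $N$ would have no weight at all.

We must therefore exclude revivals of $\langle e^{itN/L}\rangle$ at $t$ of order one, where (b) gives only a constant bound. The next lemma does this. Its method is related to Vesentini's theorem that the logarithm of the spectral radius is subharmonic [12]. From now on $\delta=\frac12\min(1,\delta_0)$, with $\delta_0$ taken from (H) for $R+1$.

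**Lemma 1.** *Assume (a) and (H). On the $L\times L$ torus, at $\mu=\mu_c+\xi/L$ and $h=yL^{-15/8}$ with real $|\xi|,|y|\le R$,*
$$|\langle e^{itN/L}\rangle|\le CL^{-c}\qquad\text{for }\delta\le|t|\le\ln L.$$

*Proof.* Let $\lambda_L(\mu)$ be the largest eigenvalue of the transfer matrix at the given $h$. Put
$$v=n-\rho_cL-\Lambda\xi,\qquad P_v=\frac{T_ne^{\mu n}}{\lambda_L(\mu)},\qquad P(z)=\sum_vP_ve^{zv/L}.$$
Then $\|P(0)\|=1$. Letting $M\to\infty$ in (H) gives $L\ln\lambda_L(\mu)=\Omega_L(\xi)+O(1)$. Hence
$$|\mathrm{Tr}\,P(it)^M|\le e^{s(C-\Lambda t^2/2)}\qquad(|t|\le\delta). \tag{7}$$
The spectral radius is the upper limit of $|\mathrm{Tr}\,P^M|^{1/M}$ over even $M$. So every eigenvalue $\alpha$ of $P(it)$ obeys
$$L\ln|\alpha|\le C-\Lambda t^2/2\qquad(|t|\le\delta). \tag{8}$$
We extend this bound to larger $t$ in four steps.

*(i) Large values of $v$ are negligible.* By (a), $\Xi_{L,M}^{1/L}$ is the Schatten $L$-norm of a symmetric matrix that does not depend on $L$. It is therefore nonincreasing in even $L$, and $\lambda_L^{1/L}\le\lambda_\ell^{1/\ell}$ for even $\ell\le L$.

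Choose an even $\ell\in[\sqrt L,2\sqrt L]$ and apply (H) at width $\ell$, with $x=\pm1+\xi\ell/L$ and field variable $y(\ell/L)^{15/8}$. This gives
$$\ln\lambda_L(\mu\pm1/\ell)\le Lp_c\pm\rho_cL/\ell+C\ln L.$$
Since $\ln\lambda_L(\mu)=Lp_c+O(1)$, we get $\|P(\pm L/\ell)\|\le L^C$. All entries are nonnegative, so $\|\sum_vP_ve^{|v|/\ell}\|\le2L^C$. With $b=L^{3/5}$ and $X=\ln^2L$, it follows that
$$\Big\|\sum_{|v|>b}P_ve^{zv/L}\Big\|\le2L^Ce^{-b/(2\ell)}\le L^{-2}\qquad(|z|\le X). \tag{9}$$

*(ii) A sign property of the eigenvalues.* Put $d=\delta/4$, $\mathcal D=\{z:\mathrm{Im}\,z\ge d,\ |z|\le X\}$ and $\varepsilon=Xb/L$. Note that $L^{-2}\le\varepsilon^3$ and $L\varepsilon^3\to0$.

For $z\in\mathcal D$, let $P(z)f=\alpha f$ with $\|f\|=1$ and $|\alpha|>\frac12$. The numbers $w_v=\langle f,P_vf\rangle$ are real, and
$$\sum_v|w_v|\le\langle|f|,P(0)|f|\rangle\le1.$$
By (9), $\alpha=\sum'w_ve^{zv/L}+O(L^{-2})$, where the prime means $|v|\le b$. In particular $\alpha=\tau+O(\varepsilon)$, where $\tau=\sum'w_v$ is real. If $\tau<0$, change the signs of $\alpha$ and of all the $w_v$. Then $\frac13\le\tau\le1$. Define
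$$\bar v=\tau^{-1}{\sum}'w_vv,\qquad D=\tau^{-1}{\sum}'w_v(v-\bar v)^2.$$
We have $|v-\bar v|\le4b$, and the negative weights have total mass at most $(1-\tau)/2$. Thus $D\ge-24b^2(1-\tau)$. Taylor's formula gives, for the principal logarithm,
$$L\,\mathrm{Log}\,\alpha=L\ln\tau+z\bar v+\frac{Dz^2}{2L}+O(L\varepsilon^3).$$
Divide by $z$ and take the imaginary part. The unknown real number $\bar v$ drops out, and $-\ln\tau\ge1-\tau$ yields
$$\varphi(z,\alpha):=\mathrm{Im}\,\frac{L\,\mathrm{Log}(\alpha^2)}{2z}\ \ge\ \frac{L\,\mathrm{Im}\,z}{|z|^2}\,(1-\tau)(1-12\varepsilon^2)-o(1), \tag{10}$$
uniformly in $\mathcal D$. The function $\varphi$ is unaffected by the change of sign.

*(iii) The minimum principle.* Let $U(z)$ be the minimum of $\Lambda$ and of the numbers $\varphi(z,\alpha)$ over all eigenvalues with $|\alpha|>\frac12$. By (10), $U\ge-o(1)$.

If $\frac12<|\alpha|\le\frac34$, then (10) gives $\varphi\ge cL/X^2>\Lambda$. Eigenvalues near the cutoff therefore do not affect $U$, and $U$ is continuous. Away from finitely many branch points the eigenvalues are locally holomorphic, so $U$ is locally a minimum of harmonic functions. The branch points are removable by continuity. Hence $U$ is superharmonic inside $\mathcal D$.

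On the imaginary axis, $\varphi(it,\alpha)=-(L/t)\ln|\alpha|$. By (8), $U\ge d\Lambda/2$ on the segment $I=[2id,4id]$ for large $L$. We compare $U$ with the Green potential
$$\omega(z)=\int_{2d}^{4d}\ln\left|\frac{z+i(u-2d)}{z-iu}\right|du.$$
On $\mathrm{Im}\,z\ge d$ this function is continuous, harmonic off $I$, and bounded by a constant $\omega_0$. It vanishes on $\mathrm{Im}\,z=d$ and is at most $C/X$ on $|z|=X$. For $t\ge\delta$ it satisfies $\omega(it)\ge2d\ln(1+2d/t)\ge2d^2/t$.

The function $U-d\Lambda\omega/(2\omega_0)$ is superharmonic off $I$ and nonnegative on $I$. It is at least $-o(1)$ on $\partial\mathcal D$, because $\Lambda/X\to0$. By the minimum principle,
$$U(it)\ge\frac{d^3\Lambda}{\omega_0t}-o(1)\ge\frac{c\Lambda}t\qquad(\delta\le t\le\ln L).$$
Every eigenvalue of $P(it)$ therefore obeys $|\alpha|^L\le L^{-c}$ in this range. For $|\alpha|\le\frac12$ the bound is trivial.

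*(iv) Return to the trace.* Take an even $M\in[L/2,L/2+2]$. Weyl's inequality, entrywise comparison and (7) give
$$\sum_\alpha|\alpha|^M\le\mathrm{Tr}\,[P(it)^*P(it)]^{M/2}\le\mathrm{Tr}\,P(0)^M\le C.$$
Hence $|\mathrm{Tr}\,P(it)^L|\le C\max|\alpha|^{L-M}\le CL^{-c}$. Dividing by $\mathrm{Tr}\,P(0)^L\ge1$ proves the lemma for $t>0$, and complex conjugation gives $t<0$. ∎

*Proof of Theorem 1.* Extract the coefficient of $e^{\mu N}$ by Fourier inversion on the line $\mathrm{Re}\,x=\xi$. The choice (2) cancels the phase linear in $t$, and leaves the identity
$$\tilde Y(\xi,y)=\sqrt{\frac\Lambda{2\pi}}\int_{-\pi L}^{\pi L}Y(\xi+it,y)\,e^{-\Lambda t^2/2}\,dt.$$
For real $y$ the integrand has modulus $Y(\xi,y)\,|\langle e^{itN/L}\rangle|$. This is $O(L^{-c})$ for $\delta\le|t|\le\ln L$ by Lemma 1, and $O(e^{-ct^2})$ for larger $|t|$ by (b). Equation (3) follows.

The remainder in (3) is holomorphic in $y$. It is bounded on $|y|\le\delta$, by (H) and the inequality $|\tilde Y(\xi,y)|\le\tilde Y(\xi,\mathrm{Re}\,y)$, and it is $O(L^{-c})$ on the real diameter. The two-constants theorem, applied in each half-disc, makes it $O(L^{-c'})$ on $|y|\le\delta/2$. Cauchy's formula then bounds its derivatives.

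By (H), each derivative of $Y$ is bounded on the segment of integration in (3), uniformly in $L$. Taylor's formula in $t$, with remainder $O(t^{2J})$, and the Gaussian moments give (4) and its $y$ derivatives. ∎

We now apply this to the disputed observations. At $\rho=\rho_c$, Eq. (6) gives $g_4^{\rm can}-g(0)\to0$. Given (H), the constraint produces neither the percolation value nor a separate constrained value of $g_4^c$.

An asymptotic collapse with $\nu=4/3$ is also excluded. The variable $(\rho-\rho_c)L^{3/4}$ tends to zero throughout the window $|\xi|\le R$, while $g_4^{\rm can}$ follows the grand canonical curve $g(\xi)$. If (H) holds uniformly along the critical line, the same applies when the temperature is varied at fixed coverage, as in Ref. [3].

The drift of the crossings requires one more assumption. Suppose that $Y$ converges in a complex neighbourhood of the origin with a power-law error, and that $g'(0)\ne0$. Let $g,g',B$ now denote the limits at $x=0$. For $\xi=O(\Lambda^{-2})$, Eq. (4) gives
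$$g_4^{\rm can}=g+g'\xi+B/\Lambda+B_2/\Lambda^2+O(\Lambda^{-3})$$
with a constant $B_2$. At equal density, the curves for sizes $rL$ and $L$, with fixed $r>1$, differ by
$$(r-1)g'\xi-\frac{AB\ln r}{\Lambda^2}+O(\Lambda^{-3}).$$
Interpolation between admissible densities does not affect this order. The curves therefore have a crossing at
$$\rho_\times-\rho_c=\frac{B\ln r}{(r-1)g'}\,\frac1{L\ln L}+O\Big(\frac1{L\ln^2L}\Big),\qquad g_\times=g+\frac B{A\ln L}+O\Big(\frac1{\ln^2L}\Big). \tag{11}$$
One amplitude thus controls both displacements.

We have not evaluated $B$ or proved its sign. The HSL fit of Ref. [7] has leading logarithmic amplitude $0.190(2)$ for $m_2^2/m_4$, which corresponds to $B/A\simeq0.086$. With that sign and $g'>0$, Eq. (11) puts the crossings above $\rho_c$ and above the Ising value, with a slowly decreasing height. These are the features reported in Ref. [4].

We next remove the hypothesis (H) for two models. Let $Z(K_1,K_2,H)$ be the Ising partition function with horizontal and vertical couplings $K_1,K_2$ and field $H$, and let $\sinh2K_c=1$.

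Model I is SARR at full coverage [1]. Here $N$ is the number of bonds, $\mu=\beta\epsilon$, and $\sigma=\pm1$ is the orientation. Then $N=LM/2+\frac14\sum_{\langle ij\rangle}\sigma_i\sigma_j$ and $\Delta=\sum_i\sigma_i$. Fixing $N$ gives the microcanonical Ising model.

Model II is Fisher's hard-square gas [13], which is closely related to the solvable rod model of Ref. [14]. Particles occupy the edges of the torus, and perpendicular edges with a common vertex exclude each other. This is the HSL rule on the lattice of edge midpoints. Each pair of collinear particles with a common vertex has weight 2, and $\Delta$ is the number of horizontal particles minus the number of vertical ones.

Force $\sigma=+1$ at the ends of horizontal particles and $\sigma=-1$ at the ends of vertical ones, and sum over the other spins. The number of free spins is $LM-2N$ plus the number of collinear pairs. Summing over the particles first therefore gives
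$$\Xi=2^{-LM}e^{(K_1+K_2)LM}\,Z(K_1,K_2,2K_1-2K_2),\qquad e^{4K_{1,2}}=1+4e^{\mu\pm h}. \tag{12}$$

**Theorem 2.** *Models I and II satisfy (a), (b) and (H), with*
$$\text{I:}\quad\mu_c=4K_c,\quad\rho_c=\frac{2+\sqrt2}4,\quad A=\frac1{2\pi};$$
$$\text{II:}\quad e^{\mu_c}=\frac{1+\sqrt2}2,\quad\rho_c=\frac1{\sqrt2},\quad A=\frac{2(3-2\sqrt2)}\pi.$$
*Equations (3)–(6) hold for both. If $\rho-\rho_c=o(L^{-1}\ln L)$, the canonical cumulant converges to the critical value $g_4^{\rm Ising}$ of the unconstrained Ising model on the square torus.*

*The width of the window and the order of the correction are exact in the following sense. Along any subsequence on which the $Y_k$ converge locally uniformly, the limit of $m_2$ is strictly increasing. Moreover, for all $\xi$ outside a discrete set, the limiting coefficient of $1/\Lambda$ in (5) is nonzero for $k=2$ or $k=4$.*

Such subsequences exist by (H) and Montel's theorem. Numerically, $g_4^{\rm Ising}\simeq0.61069$ [15]. The main step is the next lemma, whose real, zero-field, fixed-shape case goes back to Ferdinand and Fisher [16].

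**Lemma 2.** *Let $K_{1,2}=K_c+z/L\pm\kappa$, where $z$, $L\kappa$ and $L^{15/8}H$ are complex numbers of modulus at most $R$. Let $f_c$ be the critical bulk value of $\ln Z$ per site, and put*
$$\phi=L^2f_c+\sqrt2\,Lz+\frac4\pi z^2\ln L.$$
*For large $L$ and all $s\ge\frac12$, $|Ze^{-s\phi}|\le e^{Cs}$. For real parameters, $Ze^{-s\phi}\ge e^{-Cs}$.*

*Proof.* Let $V$ be the symmetrized zero-field transfer matrix. We use its fermionic form [17]. After a unitary transformation independent of the couplings, $V$ is the direct sum of the restrictions of
$$(2\sinh2K_2)^{L/2}\bigotimes_kV_k$$
to even and to odd fermion number. The momenta $k\in[0,\pi]$ are odd multiples of $\pi/L$ in the first sector and even multiples in the second.

Define $K_2^*$ by $\sinh2K_2\sinh2K_2^*=1$. For $0<k<\pi$, $V_k$ is the identity on the two one-fermion states. On the other two states it is
$$W_k=e^{K_1(\tau^z\cos k+\tau^x\sin k)}\,e^{-2K_2^*\tau^z}\,e^{K_1(\tau^z\cos k+\tau^x\sin k)},$$
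where $\tau^x,\tau^z$ are Pauli matrices. The matrices $V_0$ and $V_\pi$ are diagonal, with entries $e^{\pm(K_1-K_2^*)}$ and $e^{\pm(K_1+K_2^*)}$ respectively. These identities extend to complex couplings by analyticity.

*(i) Leading eigenvalues.* The eigenvalues $e^{\pm\gamma_k}$ of $W_k$ satisfy
$$\cosh\gamma_k=\cosh(2K_1-2K_2^*)+\frac{\sinh2K_1}{\sinh2K_2}(1-\cos k).$$
At $z=\kappa=0$ we have $\cosh\gamma_k^c=2-\cos k$, so that $ck\le\gamma_k^c\le k$. In general
$$\vartheta_k:=\cosh\gamma_k-\cosh\gamma_k^c=\frac{8z^2}{L^2}+4\sqrt2\,\kappa(1-\cos k)+O(L^{-3}+k^2L^{-2}).$$

Call $k$ high if $Lk>\Gamma_0$, where $\Gamma_0\ge1$ is a large constant. There are boundedly many other modes, and for them $V_k=1+O(1/L)$. For high modes,
$$\gamma_k=\gamma_k^c+\frac{\vartheta_k}{\sinh\gamma_k^c}+O(|\vartheta_k|^2k^{-3}).$$
Sum over the high modes, with weight $\frac12$ at $k=\pi$. The function $\gamma^c$ is smooth on $[0,\pi]$, and comparison with integrals gives
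$$\sum\gamma_k^c=\frac L{2\pi}\int_0^\pi\gamma^c\,dk+O(1/L),$$
$$\sum\frac1{\sinh\gamma_k^c}=\frac{L\ln L}{2\pi}+O(L),\qquad\sum\frac{1-\cos k}{\sinh\gamma_k^c}=\frac L4+O(1).$$
The error terms in $\gamma_k$ sum to $O(1/L)$. The prefactor has logarithm $\frac L2\ln2+\sqrt2(z-L\kappa)+O(1/L)$. The terms in $\kappa$ cancel, and in both sectors
$$\frac L2\ln(2\sinh2K_2)+\sum\gamma_k=\frac\phi L+O(1/L). \tag{13}$$

For real parameters, the product of the leading eigenvectors of the $W_k$ belongs to the even sector, and $Z(H)\ge Z(0)$ by spin reversal. This proves the lower bound.

*(ii) Norms.* For high $k$, let $\Pi_k$ be the orthogonal projection on the leading eigenvector of the critical $V_k$. The matrix $W_k$ differs by $O(1/L)$ from its critical value, which is symmetric with a gap of order $k$. Its leading spectral projection is therefore $\Pi_k+O(1/(Lk))$. In a suitable orthonormal basis,
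$$e^{-n\gamma_k}W_k^n=\begin{pmatrix}1&a(1-\varrho)\\0&\varrho\end{pmatrix},\qquad\varrho=e^{-2n\gamma_k},\quad|a|\le\frac C{Lk}.$$
Since $|\gamma_k|\le2\,\mathrm{Re}\,\gamma_k$, we have $|1-\varrho|\le2(1-|\varrho|)$. By the Cauchy–Schwarz inequality, the squared norm of this matrix is at most
$$1+\frac{|a|^2|1-\varrho|^2}{1-|\varrho|^2}\le1+4|a|^2.$$

Let $\hat V_k$ be $V_k$ divided by its leading eigenvalue, and let $\|\cdot\|_1$ be the trace norm. For $n\ge1$ we obtain
$$\|\hat V_k^n\|\le1+\frac C{(Lk)^2},\qquad\|\hat V_k^n\|_1\le1+\frac C{(Lk)^2}+Ce^{-cnk},$$
$$\|(1-\Pi_k)\hat V_k^n\|\le\frac C{Lk}+Ce^{-cnk}. \tag{14}$$
Put $\hat V=e^{-\phi/L}V$. Multiplying over the modes and using (13) gives
$$\|\hat V^n\|\le Ce^{Cn/L},\qquad\|\hat V^n\|_1\le Ce^{Cn/L+CL/n}. \tag{15}$$

*(iii) Damping of excited states.* Let $T$ be the critical $V$ divided by its largest eigenvalue, so that $0<T\le1$. Put $S=1+L(1-T)$. By (13) and $1-T\le-\ln T$, in each sector
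$$S\le C+2\sum_{k\ \rm high}Lk\,(1-\Pi_k).$$
These operators commute, and $u^{2/7}$ is subadditive. For any $\Gamma\ge\Gamma_0$, therefore,
$$S^{2/7}\le C\Gamma^{4/7}+C\sum_{Lk>\Gamma}(Lk)^{2/7}(1-\Pi_k).$$
Combining this with (14) gives
$$\|S^{1/7}\hat V^n\|^2\le Ce^{Cn/L}\Big[\Gamma^{4/7}+\sum_{Lk>\Gamma}(Lk)^{2/7}\big((Lk)^{-2}+e^{-cnk}\big)\Big].$$
Take $\Gamma=\Gamma_0(1+L/n)^{3/2}$. Then $nk\ge(Lk)^{1/3}$ in the sum, which is thus bounded. The same estimate holds for the adjoint of $\hat V$, since that has the conjugate parameters.

Let $F_n=S^{1/7}\hat V^nS^{1/7}$. Splitting $\hat V^n$ into three nearly equal powers gives
$$\|F_n\|\le Ce^{Cn/L}(1+L/n)^{6/7},\qquad\|F_n\|_1\le Ce^{Cn/L+CL/n}. \tag{16}$$
For $n\le2$ these bounds follow directly from (15) and $\|S\|\le L+1$.

*(iv) The field.* At criticality, the magnetization at the centre of a box of radius $n$ with plus boundary conditions is at most $Cn^{-1/8}$ [18]. By monotonicity in the boundary conditions, each entry of $T^n\sigma_jT^n$ has modulus at most $Cn^{-1/8}$ times the corresponding entry of $T^{2n}$, for $1\le n\le L/4$. Thus $\|T^n\sigma_jT^n\|\le Cn^{-1/8}$.

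Let $E_p$ be the spectral projection of $S$ on $[2^p,2^{p+1})$. For $p'\le p$, put $n=\lfloor2^{-p}L/4\rfloor$. If $n\ge1$, then $T^n\ge\frac12$ on the ranges of $E_p$ and $E_{p'}$. Hence
$$\|E_{p'}\sigma_jE_p\|\le C(2^p/L)^{1/8},$$
and this is trivial if $n=0$. Since $\frac17>\frac18$, summing over $p,p'$ gives $\|S^{-1/7}\sigma_jS^{-1/7}\|\le CL^{-1/8}$.

The field acts on a row through $1+\mathcal O=\exp(H\sum_j\sigma_j)$, and $\mathcal O=H\sum_j\sigma_j+O(L^{-7/4})$ in norm. It follows that
$$\|S^{-1/7}\mathcal OS^{-1/7}\|\le C/L. \tag{17}$$

*(v) Summation.* Expand $Ze^{-s\phi}=\mathrm{Tr}\,[\hat V(1+\mathcal O)]^M$ in $\mathcal O$. The term without insertions is bounded by (15). A term with $q\ge1$ insertions has gaps $n_1+\dots+n_q=M$, and each sequence of gaps occurs at most $M$ times.

Apply (17) to each insertion. Apply the trace norm in (16) to a longest gap, for which $L/n\le2q$, and the operator norm to the other gaps. For any $\eta>0$, insert the factor $e^{\eta s}\prod e^{-\eta n_i/L}\ge1$, where the product runs over those other gaps. The terms with $q$ insertions then total at most
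$$s\,e^{(C+\eta)s}\,C^q\Big[\int_0^\infty(1+1/u)^{6/7}e^{-\eta u}\,du\Big]^{q-1}.$$
The integral tends to zero as $\eta\to\infty$. For a large fixed $\eta$, the sum over $q$ is at most $e^{C's}$. ∎

*Proof of Theorem 2.* For (a), a row state consists of the spins and, in Model II, the horizontal particles. Vertical bonds or particles are counted in the matrix element.

Property (b) for Model II follows from the block argument above. In Model I, compare one reversed spin with two adjacent reversed spins at the centre of a plus block. These fillings have 4 and 6 unsatisfied edges, so their values of $N$ differ by one.

Let $K(\mu)=\mu/4$ in Model I and $K(\mu)=\frac14\ln(1+4e^\mu)$ in Model II. The derivative $K'=K'(\mu_c)$ equals $\frac14$ and $(\sqrt2-1)/2$, respectively. In both cases $z=K'x+O(1/L)$, and $\kappa,H=O(L^{-15/8})$. The factor $e^{(K_1+K_2)LM}$, present in both models, adds $2Lz$ to $\phi$, apart from a constant multiple of $L^2$. Lemma 2 therefore gives (H), with
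$$\rho_c=(2+\sqrt2)K',\qquad A=8K'^2/\pi.$$

The remaining statements concern grand canonical moments. Let $\mathcal E_1$ and $\mathcal E_2$ be the sums of $\sigma_i\sigma_j$ over horizontal and vertical edges. In Model II the edges are occupied independently given the spins, and the conditional mean of $\Delta$ is
$$(1-e^{-4K})\Big[\sum_i\sigma_i+\tfrac14(\mathcal E_1-\mathcal E_2)\Big].$$
The conditional fluctuations are $O(L)$ in every moment. So is $\mathcal E_1-\mathcal E_2$, by Lemma 2 with $\kappa=\pm1/L$. Up to a constant factor and a vanishing error, $m$ is thus the scaled Ising magnetization, and it suffices to treat Model I.

Bayraktaroglu and Izyurov [19] proved that, on a torus of fixed shape, the critical correlations $L^{k/8}\langle\sigma_{i_1}\cdots\sigma_{i_k}\rangle$ converge at macroscopically separated points to the conformal field theory expressions. The box estimate in step (iv) gives $\langle\sigma_i\sigma_j\rangle\le C|i-j|^{-1/4}$. Newman's Gaussian inequality [20] bounds higher correlations by sums over pairings of two-point functions. By dominated convergence, $m_2(0)$ has a positive limit and $g(0)\to g_4^{\rm Ising}$.

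Next we show that every subsequential limit of $m_2(x)$ is unbounded as $x\to+\infty$. Take real $K_1=K_2=K$, and let $f(K,H)$ be the bulk value of $\ln Z$ per site. Dropping the parity restrictions gives
$$Z_{L,L}(K,K,0)\le\sum_{\rm sectors}(2\sinh2K)^{L^2/2}\prod_{-\pi<k\le\pi}e^{L\gamma_k/2}\,(1+e^{-L\gamma_k})\le Ce^{L^2f(K,0)}.$$
Here $C$ is independent of $K$, for two reasons. First, $\gamma_k\ge\gamma_k^c$. Second, $|\partial_k\gamma|\le1$, and $\sinh^3\!\gamma\,\partial_k^2\gamma$ is a polynomial in $\cos k$ of degree at most three. So $\partial_k\gamma$ has uniformly bounded variation, and replacing $\sum\gamma_k$ by its integral costs $O(1/L)$.

For $H>0$, the monotonicity in step (i) of Lemma 1 and convexity give
$$L^{-2}\ln Z_{L,L}(K,K,H)\ge f(K,H)\ge f(K,0)+m^*H,$$
where $m^*=(1-\sinh^{-4}2K)^{1/8}$ is the spontaneous magnetization [21]. Take $H=L^{-15/8}$ and $x>0$. With the Gaussian inequality we obtain
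$$e^{m_2(x)/2}\ge\langle e^m\rangle\ge C^{-1}e^{cx^{1/8}},$$
with constants independent of $x$, for all large $L$.

A limit of $m_2$ is therefore analytic, nonnegative and unbounded, and it is nondecreasing by Griffiths' inequality. It must be strictly increasing and positive everywhere. Hence (6) applies, and $g_4^{\rm can}\to g_4^{\rm Ising}$ when $\xi\to0$.

Finally, the coefficient in (5) vanishes exactly when $Y_k''=(Y_0''/Y_0)Y_k$. Suppose that, in the limit, this held for both $k=2$ and $k=4$ on a set with an accumulation point. It would then hold identically, so $Y_0,Y_2,Y_4$ would solve the same second-order linear equation. This would give a nontrivial linear relation between $1$, $m_2$ and $m_4$, which is impossible because $m_4\ge m_2^2$ and $m_2$ is unbounded. ∎

In conclusion, a density constraint cannot change the universality class or the critical Binder cumulant of a lattice gas with properties (a) and (b) that obeys normal Ising scaling in the sense of (H). Its effect on the order parameter is the transformation (3), up to a negative power of $L$. This proves the canonical scaling form conjectured in Ref. [8] for the order parameter in the logarithmic case, and determines all of its logarithmic corrections. For Models I and II the result is unconditional. For the HSL model and for SARR below full coverage, what remains unproved is the grand canonical statement (H).

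---

[1] N. G. Almarza, J. M. Tavares and M. M. Telo da Gama, Phys. Rev. E **82**, 061117 (2010).

[2] L. G. López, D. H. Linares and A. J. Ramirez-Pastor, Phys. Rev. E **80**, 040105(R) (2009).

[3] L. G. López, D. H. Linares and A. J. Ramirez-Pastor, arXiv:1205.0274.

[4] N. G. Almarza, J. M. Tavares and M. M. Telo da Gama, *Reply to Comment on Effect of polydispersity on the ordering transition of adsorbed self-assembled rigid rods* (2012).

[5] M. E. Fisher, Phys. Rev. **176**, 257 (1968).

[6] A. L. Ferreira and E. L. Prodanescu, Int. J. Mod. Phys. C **16** (2005).

[7] Y. Deng and H. W. J. Blöte, arXiv:cond-mat/0508348.

[8] H. Hu and Y. Deng, Nucl. Phys. B **898**, 157 (2015); arXiv:1507.00453.

[9] R. L. Dobrushin and B. Tirozzi, Commun. Math. Phys. **54**, 173 (1977).

[10] V. Privman and M. E. Fisher, Phys. Rev. B **30**, 322 (1984); V. Privman and J. Rudnick, J. Phys. A **19**, L1215 (1986).

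[11] J. L. Lebowitz, J. K. Percus and L. Verlet, Phys. Rev. **153**, 250 (1967).

[12] E. Vesentini, Boll. Un. Mat. Ital. (4) **1**, 427 (1968).

[13] M. E. Fisher, J. Math. Phys. **4**, 278 (1963).

[14] D. Ioffe, Y. Velenik and M. Zahradník, J. Stat. Phys. **122**, 761 (2006).

[15] G. Kamieniarz and H. W. J. Blöte, J. Phys. A **26**, 201 (1993); J. Salas and A. D. Sokal, J. Stat. Phys. **98**, 551 (2000).

[16] A. E. Ferdinand and M. E. Fisher, Phys. Rev. **185**, 832 (1969).

[17] T. D. Schultz, D. C. Mattis and E. H. Lieb, Rev. Mod. Phys. **36**, 856 (1964).

[18] H. Duminil-Copin, C. Hongler and P. Nolin, Commun. Pure Appl. Math. **64**, 1165 (2011).

[19] B. Bayraktaroglu and K. Izyurov, arXiv:2506.11324.

[20] C. M. Newman, Z. Wahrsch. Verw. Gebiete **33**, 75 (1975).

[21] C. N. Yang, Phys. Rev. **85**, 808 (1952); G. Benettin, G. Gallavotti, G. Jona-Lasinio and A. L. Stella, Commun. Math. Phys. **30**, 45 (1973).
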